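# Conformal geometry of the Schwarzian Davey–Stewartson II hierarchy beyond four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwarzian Davey–Stewartson II hierarchy is extended from $\mathbb R^4$ to a commuting, conformally covariant hierarchy of deformations of arbitrary spacelike conformal immersions in six-dimensional Minkowski space. Rational solutions with any prescribed finite jet and conserved functionals of tori are obtained. In Euclidean space of any dimension, the same construction yields Möbius covariant conformal flows of arbitrarily high order. On tori with semistable complexified normal bundle, the flows of odd order are canonical and preserve the Willmore functional.

## 1 Introduction

Soliton equations in $2+1$ dimensions deform arbitrary conformally parametrised surfaces in spaces of dimension three and four [1, 2]. Konopelchenko and Schief [3] expressed the deformations in $\mathbb R^4$ through the position vector. They showed that the Schwarzian Davey–Stewartson II (SDSII) hierarchy preserves conformality, is Möbius covariant, and has the isothermic surfaces as stationary points of its second flow. The theory of tori in four dimensions was developed by Bohle [4], Taimanov [5] and McIntosh [6].

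Less is known in higher codimension. Konopelchenko and Landolfi [7] treated special surfaces assembled from solutions of Dirac equations with scalar potentials. General submanifolds have spinor representations [8, 9], but these works do not construct a hierarchy. Burstall, Pedit and Pinkall [10] sought a hierarchy on all conformal tori in $S^n$. They found a third-order flow in any codimension, which preserves the Willmore functional at least for $n=3$, and pointed out the lack of a scheme for the higher flows. To our knowledge, no commuting hierarchy on arbitrary conformal immersions has been found in any dimension above four.

Here, such a hierarchy is constructed in $\mathbb R^{5,1}$. Every spacelike conformal immersion, and hence every conformal immersion in $\mathbb R^5$, is an admissible initial datum, and the hierarchy of [3] is the restriction to $\mathbb R^4$. These results are statements (A)–(C) of Section 4. Section 5 gives, in every $\mathbb R^n$, Möbius covariant conformal flows of arbitrarily high order which preserve the Willmore functional of semistable tori (D), and identifies isothermic surfaces as stationary points (E).

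Commutativity of the Euclidean flows is not asserted for $n\ge5$. As in [3], a flow is an evolution equation with auxiliary potentials. We obtain solutions as formal series in the times for all smooth data, together with exact rational solutions, and do not study well-posedness.

## 2 The Clifford algebra-valued Schwarzian KP hierarchy

Let $Cl(n)$, $n\geq3$, be the real algebra generated by $e_1,\dots,e_n$ with $e_je_k+e_ke_j=2\delta_{jk}$. Reversion is denoted by $*$ and the scalar part by $\langle\,\cdot\,\rangle$, so that $\langle YY'\rangle=\langle Y'Y\rangle$. We put
$$i=e_2e_1,\qquad \mathbb C=\mathbb R+\mathbb Ri,\qquad z=x+iy,\qquad Y^\sharp=e_1Y^*e_1 .$$
Then $i^2=-1$ and $i^\sharp=i$. An even element splits as $Y=Y_\parallel+Y_\perp$, where the two parts commute and anticommute with $i$ respectively. The even elements commuting with $i$ form an algebra $\mathcal A$. It is the complexified even Clifford algebra of $e_3,\dots,e_n$, and $\sharp$ acts on it as complex-linear reversion.

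We use formal pseudo-differential operators in $\partial=\partial/\partial x$, with $(f\partial^j)^*=(-\partial)^jf^*$. The subscripts $+$, $-$ and $\geq1$ select the non-negative, negative and positive powers of $\partial$. Juxtaposition means composition, while $P(f)$ is the result of applying $P$ to a function.

Let $\Phi$ be a function with values in the odd part of $Cl(n)$, and let
$$S=\psi\partial^{-1}+s_2\partial^{-2}+\cdots$$
have even coefficients, with $\psi$ invertible. To a differential operator $a=\sum_{j\ge1}a_j\partial^j$ with constant even coefficients we attach the flow
$$\delta_a\Phi=P_a(\Phi),\qquad \delta_aS=P_aS-Sa,\qquad P_a=(M_a)_{\ge1},\quad M_a=SaS^{-1}. \tag{1}$$
This is the multicomponent Schwarzian KP hierarchy [11], written in the operator formalism of the modified KP hierarchy [12]. Since $\delta_aS=(P_a-M_a)S$ has order at most $-1$, the flow is a derivation of the differential polynomials in $\Phi$, $\psi^{-1}$ and the coefficients of $S$.

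The brackets are computed in the usual way. We have $\delta_aM_b=[P_a,M_b]-M_{[a,b]}$, and $[M_a-P_a,M_b-P_b]$ has order at most zero. Therefore
$$\delta_aP_b-\delta_bP_a=[P_a,P_b]-P_{[a,b]},$$
and substitution in (1) gives
$$[\delta_a,\delta_b]=-\delta_{[a,b]}. \tag{2}$$

The operator $a=\partial$ generates translation in $x$. We take $y$ to be the time of $a=i\partial$:
$$\Phi_y=N\Phi_x,\qquad S_y=N\partial S-Si\partial,\qquad N=\psi i\psi^{-1}. \tag{3}$$
By (2), every flow with coefficients $a_j\in\mathcal A$ preserves (3). For a commuting family of such operators, applying $\exp(\sum t_a\delta_a)$ to a solution of (3) gives the unique joint solution that is a formal power series in the times $t_a$.

## 3 The Hermitian reduction

We impose the constraints
$$\Phi^*=\Phi,\qquad Se_1S^*=[\partial^{-1},\Phi]. \tag{4}$$
They are a Clifford algebra-valued Schwarzian form of the CKP reduction [13, 14]. The first places $\Phi$ in the space $\mathcal J_n$ of elements of grades $1,5,9,\dots$. If (3) and (4) hold, we call $S$ a *dressing* of $\Phi$.

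An operator $a$ is *admissible* if its coefficients lie in $\mathcal A$ and $a^\sharp=-a$. The admissible operators form a Lie algebra, which contains the commuting family
$$c\,\partial^j\quad(j\text{ odd}),\qquad c\,e_3e_4\,\partial^j\quad(j\text{ even},\ n\ge4),\qquad c\in\mathbb C. \tag{5}$$

Admissible flows preserve (4). Indeed, (4) is equivalent to the vanishing of
$$\mathcal R=Se_1S^*-\mathcal K,\qquad \mathcal K=\partial^{-1}\Phi^*-\Phi\partial^{-1}=\mathcal K^* .$$
Since $ae_1+e_1a^*=0$, the variation of $Se_1S^*$ is $P_aSe_1S^*+Se_1S^*P_a^*$, and this has negative order. Since $P_a$ has no term of order zero,
$$(P_a\mathcal K)_-=-P_a(\Phi)\partial^{-1}. \tag{6}$$
Equation (6) and its adjoint give the homogeneous equation $\delta_a\mathcal R=(P_a\mathcal R+\mathcal RP_a^*)_-$, which proves the claim.

Now write $\partial S=\psi G$, where $G=1+G_1\partial^{-1}+\cdots$. Because $[\partial^{-1},\Phi]=-\partial^{-1}\Phi_x\partial^{-1}$, conditions (3) and (4) for a map into $\mathcal J_n$ are equivalent to
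$$d\Phi=\psi(e_1dx+e_2dy)\psi^*, \tag{7}$$
$$GG^\sharp=1,\qquad G_y=(i\partial+V)G-Gi\partial,\qquad V=\psi^{-1}(\psi_xi-\psi_y). \tag{8}$$
The term of order zero in (8) reads $V=[G_1,i]$. With $U=V_\perp$, it says that
$$V_\parallel=0,\qquad (G_1)_\perp=\tfrac12iU. \tag{9}$$
Thus $\psi$ solves the Dirac equation $\psi_xi-\psi_y=\psi U$, and (7) is a Weierstrass formula. Differentiating $\Phi_y=N\Phi_x$ gives, without use of (9),
$$\Delta\Phi\,\Phi_x^{-1}=N_y+NN_x=2\psi\,iU\psi^{-1},\qquad \Delta=\partial_x^2+\partial_y^2. \tag{10}$$

In these variables, $\delta_a\Phi=(\partial^{-1}\psi GaG^{-1})_+(e_1\psi^*)$. If $\alpha=\psi^{-1}\psi_x$, then $a=X\partial^2$ and $a=\partial^3$ give respectively
$$\Phi_t=\psi Ze_1\psi^*,\qquad Z=X\alpha^\sharp-\alpha X+[G_1,X], \tag{11}$$
$$\Phi_t=\Phi_{xxx}-3\psi_xe_1\psi_x^*-3\psi G_{1x}e_1\psi^*. \tag{12}$$

### 3.1 Möbius covariance

Let $b\in\mathcal J_n$, an invertible even element $g$ and a unit vector $e$ be constant. Equations (1), (3) and (4) are invariant under
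$$(\Phi,S)\ \longmapsto\ (\Phi+b,S),\qquad(g\Phi g^*,gS),\qquad(-e\Phi^{-1}e,\ e\Phi^{-1}S). \tag{13}$$
Only the last map requires a calculation, and the constant factors $e$ may be omitted in it. For $\Phi'=-\Phi^{-1}$ and $S'=\Phi^{-1}S$, we find
$$S'e_1S'^*=\Phi^{-1}[\partial^{-1},\Phi]\Phi^{-1}=[\partial^{-1},\Phi'],\qquad P_a'=\Phi^{-1}P_a\Phi-\Phi^{-1}P_a(\Phi).$$
Hence $P_a'(\Phi')=\Phi^{-1}P_a(\Phi)\Phi^{-1}=\delta_a\Phi'$ and $P_a'S'-S'a=\delta_aS'$.

There is also the symmetry $(\Phi,S)\mapsto(-e_n\Phi e_n,e_nSe_n)$. It replaces $a$ by $e_nae_n$ and so fixes the odd flows in (5).

For vector-valued $\Phi$, with $b\in\mathbb R^n$ and $g\in\mathbb R_+\mathrm{Spin}(n)$, the maps (13) generate the orientation-preserving Möbius group. The additional symmetry is a reflection.

### 3.2 Six-dimensional Minkowski space. The SDSII hierarchy

For $n=5$, represent vectors by traceless Hermitian quaternionic $2\times2$ matrices, with $e_1\cdots e_5$ acting as the identity. The even subalgebra becomes the full matrix algebra over $\mathbb H$, and reversion becomes Hermitian conjugation. The space $\mathcal J_5$ becomes $\mathbb R^{5,1}$:
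$$\Phi=\begin{pmatrix}\tau+s&f\\ \bar f&\tau-s\end{pmatrix},\qquad(\Phi,\Phi)=|f|^2+s^2-\tau^2.$$
The action $\Phi\mapsto g\Phi g^*$ makes $GL(2,\mathbb H)$ a double cover of $\mathbb R_+\times SO_0(5,1)$ [15]. In particular, *every* invertible even element acts as a similarity. Formula (7) therefore implies
$$(d\Phi,d\Phi)=\Omega\,(dx^2+dy^2),\qquad\Omega>0, \tag{14}$$
with no further constraint on $\psi$.

Moreover, $\Phi^{-1}$ is obtained from $\Phi/(\Phi,\Phi)$ by reversing the sign of $\tau$. The last map in (13) thus conjugates translations into special conformal transformations. Consequently, the group generated by (13) contains the identity component of the conformal group of $\mathbb R^{5,1}$.

The flows (5) preserve the subalgebra $Cl(4)$, which corresponds to $\tau=s=0$. Let $e_1$ and $e_2$ correspond to $f=1$ and $f=\mathbf k$. Then
$$i=\operatorname{diag}(\mathbf k,-\mathbf k),\qquad S=\operatorname{diag}(S_1,S_2),\qquad a=\operatorname{diag}(\tilde a,-\tilde a^*),$$
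where $\tilde a$ has arbitrary coefficients in $\mathbb R+\mathbb R\mathbf k$. Constraint (4) becomes $S_1S_2^*=[\partial^{-1},f]$ and merely determines $S_2$. What remains is the quaternionic Schwarzian KP hierarchy
$$f_y=N_1f_x,\qquad f_t=(S_1\tilde aS_1^{-1})_{\ge1}(f),\qquad N_1=\psi_1\mathbf k\psi_1^{-1},$$
that is, the SDSII hierarchy.

For example, $\tilde a=-\partial^2$ gives $f_t=-f_{xx}+2\psi_{1x}\psi_1^{-1}f_x$. With $\varphi=\ln|\psi_1|^2$, equation (9) yields $2\psi_{1x}\psi_1^{-1}=N_1N_{1x}+\varphi_x-\varphi_yN_1$. Hence
$$f_t=N_1(f_{xy}-\varphi_yf_x-\varphi_xf_y),$$
which is the second flow of [3].

## 4 Deformation of conformal immersions in $\mathbb R^{5,1}$

It remains to show that the existence of a dressing places no restriction on a conformal immersion. With Section 5 in view, we treat $\mathbb R^{5,1}=\mathcal J_5$ and $\mathbb R^n\subset\mathcal J_n$ together. All immersions are smooth and satisfy (14).

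### 4.1 The dressing of a conformal immersion

Let $\Phi$ be defined on a simply connected plane domain. By (14), equation (7) has a solution $\psi_0$ with values in $GL(2,\mathbb H)$ or $\mathbb R_+\mathrm{Spin}(n)$ respectively. Let $K=\mathrm{Spin}(n-2,\mathbb C)\subset\mathcal A$. Its Lie algebra $\mathfrak k$ is the complex span of the $e_je_k$ with $3\le j<k$. Any $\psi=\psi_0g$, with $g$ a $K$-valued function, also solves (7). We call it a *frame*.

The identity $\Phi_{xy}=\Phi_{yx}$ is equivalent to $V^\sharp=-V$. It follows that $V_\parallel\in\mathfrak k$ for the frame $\psi_0$. For $n=5$, this is because $\mathfrak k$ consists of all $\sharp$-skew elements of $\mathcal A$. In $\mathbb R^n$, we have $V_\parallel\in\mathbb C\oplus\mathfrak k$, and skewness removes the first component.

A change of frame acts by
$$V_\parallel\longmapsto g^{-1}V_\parallel g+2ig^{-1}g_{\bar z}.$$
Thus $V_\parallel/2i$ is a $(0,1)$-connection on the principal $K$-bundle of frames. Let $E$ be the associated orthogonal bundle of complex rank $n-2$.

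The $\mathfrak k$-component of $\psi_0^{-1}d\psi_0$ is the normal connection. Hence, in $\mathbb R^n$, the bundle $E$ is the complexified normal bundle with the $(0,1)$-part of this connection. In $\mathbb R^{5,1}$, it is the bundle of skew endomorphisms of the normal bundle, with the complex structure of $\mathfrak{so}(3,1)\cong\mathfrak{sl}(2,\mathbb C)$.

On a Riemann surface, every $(0,1)$-connection defines a holomorphic structure [16]. On a non-compact Riemann surface, every holomorphic principal bundle with connected structure group is trivial [17]. We may therefore choose a frame with $V_\parallel=0$. For $n=3$, this holds automatically.

To construct $G$, it is useful to allow $V_\parallel=B_0$ to be any constant. We seek $G$ with $GG^\sharp=1$ and a skew operator $B=\sum_{j\ge0}B_j\partial^{-j}$, with constant coefficients in $\mathcal A$, such that
$$G^{-1}(\partial_y-i\partial-V)G=\partial_y-i\partial-B. \tag{15}$$
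We use successive conjugations, in the manner of Drinfeld and Sokolov [18]. Suppose that the operator has been brought to the form
$$\partial_y-i\partial-\sum_{l<j}B_l\partial^{-l}-R,\qquad R=r\partial^{-j}+\cdots=-R^\sharp,$$
so that $r^\sharp=(-1)^{j+1}r$. First conjugate by $\exp\Xi$, where
$$\Xi=\tfrac12(\xi\partial^{-j-1}+\partial^{-j-1}\xi),\qquad\xi=\tfrac12ir_\perp .$$
This operator is skew, and the conjugation replaces $r$ by $r+[i,\xi]=r_\parallel$. For $j=0$, the step is complete.

For $j\ge1$, conjugate once more, using $\Xi=\frac12(\eta\partial^{-j}+\partial^{-j}\eta)$ with $\eta\in\mathcal A$ and $\eta^\sharp=(-1)^{j+1}\eta$. The new leading coefficient is the constant $B_j$ provided that
$$\eta_y-i\eta_x-[B_0,\eta]=r_\parallel-B_j. \tag{16}$$
In both conjugations, all other new terms have order below $-j$, and skewness is preserved. The product of the exponentials stabilises at each order and defines $G$.

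When $B_0=0$, we take all $B_j=0$. Then (16) is an inhomogeneous Cauchy–Riemann equation with values in a complex vector space, and it is solvable on every plane domain. Equation (15) becomes (8), so $S=\partial^{-1}\psi G$ is a dressing. Together with Section 3, this proves:

**(A)** *Every spacelike conformal immersion of a simply connected plane domain in $\mathbb R^{5,1}$ has a dressing. The admissible flows (1) deform it through conformal immersions in $\mathbb R^{5,1}$ and are covariant under the identity component of the conformal group. The flows (5) commute, and their restriction to $\mathbb R^4$ is the SDSII hierarchy.*

As in four dimensions [5], the local flows depend on the functions of integration in the auxiliary equations.

### 4.2 Rational deformations

Exact solutions may be obtained by the binary Darboux method with squared eigenfunction potentials [19]. Fix finitely many commuting admissible operators, including $\partial$ and $i\partial$ with times $x$ and $y$. Below, $t$ is the time of any one of them, say $a$, and superscripts in parentheses denote $x$-derivatives.

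Let $\theta$ be a column with even entries, whose first entry is $\theta_0$ and whose remaining entries form $\theta_I$. Consider
$$\theta_t=-\sum_j(-1)^j\theta^{(j)}a_j,\qquad 
\Theta_t=\sum_j\sum_{l+m=j-1}(-1)^l\theta^{(l)}a_je_1\theta^{*(m)}, \tag{17}$$
where $*$ includes transposition. Any polynomial initial value in $x$ gives a solution $\theta$ which is polynomial in all variables.

The equations for the matrix $\Theta$ are compatible. To see this, represent $\theta^{(l)}Ye_1\theta^{*(m)}$ by $(-\lambda)^lY\mu^m$. Then $\Theta_t$ is represented by $(a(\mu)-a(\lambda))/(\mu-\lambda)$. Its derivative along the flow $b$ is represented by
$$\frac{a(\mu)b(\mu)+b(\lambda)a(\lambda)-a(\lambda)b(\mu)-b(\lambda)a(\mu)}{\mu-\lambda},$$
which is symmetric in $a$ and $b$. Admissibility gives $\Theta_t^*=\Theta_t$, so we may take $\Theta$ Hermitian with odd entries.

For $\Sigma=\partial^{-1}\theta$, equations (17) imply
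$$\Sigma e_1\Sigma^*=[\partial^{-1},\Theta],\qquad\big((\Sigma_t+\Sigma a)e_1\Sigma^*\big)_-=-\Theta_t\partial^{-1}.$$
Define
$$\ell=(1,-\Theta_{0I}\Theta_{II}^{-1}),\qquad S=\ell\Sigma,\qquad\Phi=\Theta_{00}-\Theta_{0I}\Theta_{II}^{-1}\Theta_{I0}, \tag{18}$$
wherever $\Theta_{II}$ and $\psi=\ell\theta$ are invertible. Since $\ell\Theta=(\Phi,0)$, constraint (4) holds. Since the first entry of $\ell$ is $1$, we also have
$$\big((S_t+Sa)e_1S^*\big)_-=\ell_t[\partial^{-1},\Theta]\ell^*-\ell\Theta_t\partial^{-1}\ell^*=-\Phi_t\partial^{-1}.$$

Put $P=(S_t+Sa)S^{-1}$. The last identity says that $-P\partial^{-1}\Phi_x\partial^{-1}=A-\Phi_t\partial^{-1}$ for some differential operator $A$. Thus $P=(\Phi_t-A\partial)\Phi_x^{-1}\partial$ contains only positive powers of $\partial$. As $P-M_a=S_tS^{-1}$ has order at most zero, $P=P_a$. Equation (6) then gives $\Phi_t=P_a(\Phi)$. Hence (18) solves the hierarchy.

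We now match a given dressed immersion at the origin. On the line where all variables except $x$ vanish, take
$$\theta_I=(1,x,\dots,x^d)^T,\qquad\Theta_{0I}(0)=0,\qquad\Theta_{II}(0)=C^{-1},\qquad C_{lm}^*=C_{ml}.$$
Singular $C$ is allowed by continuity, because $\Theta_{II}^{-1}=C(1+\Theta^0C)^{-1}$, where $\Theta^0$ is the potential vanishing at the origin. From (18),
$$G=1-e_1\theta_I^*\Theta_{II}^{-1}\partial^{-1}\theta_I .$$

Give $x^l\partial^{-j}$ the weight $l+j$. Composition and $\sharp$ respect this grading. For $1\le w\le d$, the part of weight $w$ in the Taylor expansion of $G$ is
$$-\sum_{l+m+1=w}e_1C_{lm}\,x^l\partial^{-1}x^m \tag{19}$$
plus terms involving only those $C_{lm}$ with $l+m+1<w$. The $w$ operators $x^l\partial^{-1}x^m$ form a basis of the scalar operators of weight $w$ and negative order. Moreover, (19) is skew exactly when $C_{lm}^*=C_{ml}$.

If two solutions of $GG^\sharp=1$ agree below weight $w$, their difference in weight $w$ is skew. By induction, $C$ can therefore be chosen to match the given $G$ up to weight $d$.

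The Taylor coefficients of $\psi=\theta_0-\Theta_{0I}\Theta_{II}^{-1}\theta_I$ depend on those of $\theta_0$ by a triangular map with identity diagonal. So $\psi$ can be matched up to order $d$, and $\Theta_{00}(0)$ matches $\Phi(0)$. Finally, (8) and $\psi_y=\psi_xi-\psi[G_1,i]$ determine the $y$-derivatives, each of which raises the weight by one. We conclude:

**(B)** *For every spacelike conformal immersion in $\mathbb R^{5,1}$, every point, every $d$ and every finite set of flows (5), there is an exact joint solution, rational in $x,y$ and the times, whose initial value has the same $d$-jet at that point.*

In particular, there are exact solutions whose surfaces lie in no hyperplane or hypersphere of $\mathbb R^{5,1}$.

### 4.3 Tori. The Willmore functional

Let $\Phi$ be periodic with respect to a lattice $\Lambda$. The bundle $E$ descends to $\mathbb C/\Lambda$ and has degree zero. We call the torus *semistable* if $E$ is semistable, that is, if all its indecomposable summands have degree zero.

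Semistability is an open condition. It holds for all tori in $\mathbb R^n$ with flat normal bundle, and hence for their small perturbations. In $\mathbb R^4$, it is the familiar requirement that the normal bundle have degree zero.

We adapt the method of formal Bloch solutions [20, 6]. The following form of Liouville's theorem will be used: *a bounded solution on the plane of $\xi_{\bar z}=b\xi$, with $b$ a constant nilpotent linear map, is constant.* Indeed, if $b^{k+1}\xi$ is constant, then $b^k\xi$ is harmonic and bounded, hence constant. Descending induction on $k$ proves the assertion.

By Atiyah's classification [21], an indecomposable bundle of rank $r$ and degree zero is $L\otimes F_r$. Here $L$ is a unitary flat line bundle, and $F_r$ is the unique such indecomposable bundle with a non-zero section. The bundle $F_r$ is defined by $\partial_{\bar z}+b$ with $b$ a nilpotent Jordan block: this has a section, and is indecomposable because its endomorphisms are constant.

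The pull-back of a semistable $E$ to the plane therefore has a basis with constant unitary multipliers in which the holomorphic structure is $\partial_{\bar z}+b$, with $b$ constant and nilpotent. By the Liouville argument, the Gram matrix of the holomorphic quadratic form is constant in this basis. A constant change makes the basis orthonormal and positively oriented. Lifting it to $K$ gives a frame with
$$\psi(z+\gamma)=\psi(z)\rho_\gamma\quad(\gamma\in\Lambda),\qquad V_\parallel=B_0 .$$
Here $\rho:\Lambda\to K$ is a bounded homomorphism, and $B_0$ is nilpotent and commutes with $\rho$.

Now carry out the construction (15) with coefficients satisfying $F(z+\gamma)=\rho_\gamma^{-1}F(z)\rho_\gamma$. Such functions have Fourier series with frequencies in finitely many cosets of the dual lattice. In (16), let $B_j$ be the zero-frequency term of $r_\parallel$, which commutes with $\rho$. On any other mode $e^{i(px+qy)}$, the operator in (16) is $p+iq-\operatorname{ad}B_0$, and these operators have uniformly bounded inverses. So (16) has a smooth solution in the same class.

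With $\hat S=\partial^{-1}\psi G$, we obtain a dressing of the form
$$S=\hat Se^{yB},\qquad\hat S(z+\gamma)=\hat S(z)\rho_\gamma. \tag{20}$$
A dressing of this form, with $\rho$ and $B$ as above, will be called a *Bloch dressing*.

Suppose that $S$ and $S'$ are Bloch dressings of the same torus. Then $T=\hat S^{-1}\hat S'$ has bounded coefficients with bounded derivatives, and (3) gives
$$T_y=(i\partial+B)T-T(i\partial+B').$$
The leading coefficient of $T_\perp$ would have to commute with $i$, so $T_\perp=0$. Thus $T_y-iT_x=BT-TB'$.

The operator $T_x$ satisfies the same equation. Its leading coefficient is constant by the Liouville argument, and this constant is zero because it is the derivative of a bounded function. Hence $T_x=0$, and likewise $T_y=0$. It follows that $T$ commutes with $c\partial^j$ and that $B'=T^{-1}BT$. The odd flows of $\Phi$, and the numbers
$$\langle B_j\rangle,\qquad\langle iB_j\rangle,\qquad j\ge1, \tag{21}$$
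therefore depend only on the parametrised torus. The maps (13) multiply $\hat S$ on the left by periodic functions, so they leave (21) unchanged. In dimensions three and four, the corresponding invariance of the Floquet spectrum is due to Grinevich, Schmidt and Taimanov [22, 23].

If an admissible $a$ commutes with $B$ and $\rho$, then $P_a$ is periodic and $\delta_a\hat S=P_a\hat S-\hat Sa$. The flow then preserves both the periodicity of $\Phi$ and the form (20), with $B$ and $\rho$ fixed. This always applies to the odd flows in (5).

For $n=5$, it applies to all of (5) whenever $\rho$ is not central in $K=SL(2,\mathbb C)$. Indeed, after a constant change of frame, the centraliser of $\rho$ in $\mathcal A$ is the commutative algebra $\mathbb C+\mathbb Ce_3e_4$, which contains every $B_j$.

To identify the first invariant, define
$$W=-\frac14\int_{\mathbb C/\Lambda}\big\langle(\Delta\Phi\,\Phi_x^{-1})^2\big\rangle\,dx\,dy. \tag{22}$$
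For a conformal immersion with mean curvature vector $H$, we have $\Delta\Phi=2\Omega H=\psi_0\nu\psi_0^*$, with $\nu$ orthogonal to $e_1$ and $e_2$. In both $\mathbb R^n$ and $\mathbb R^{5,1}$,
$$(\nu e_1)^2=-(\nu,\nu)=-4\Omega(H,H).$$
Thus (22) is the Willmore functional $\int(H,H)\,dA$.

For any periodic map into $\mathcal J_n$ with a Bloch dressing, (10) gives $W=-\int\langle U^2\rangle\,dx\,dy$. The first two orders of (15) give $(G_1)_\perp=\frac12iU$ and
$$G_{1y}=iG_{1x}+[i,G_2]+[B_0,G_1]+UG_1-B_1.$$
Multiplying by $i$ and taking scalar parts, we find
$$\langle iG_1\rangle_y+\langle G_1\rangle_x=\tfrac12\langle U^2\rangle-\langle iB_1\rangle .$$
The scalar parts are periodic. If $|\Lambda|$ is the area of a period cell, integration yields
$$W=-2|\Lambda|\,\langle iB_1\rangle. \tag{23}$$
The calculation is equally valid for formal series in the times. We have proved:

**(C)** *On semistable spacelike tori in $\mathbb R^{5,1}$, the commuting flows of odd order are determined by the parametrised torus alone, and they preserve periodicity. They conserve the conformally invariant functionals (21), among them the Willmore functional. If $\rho$ is not central, the whole hierarchy (5) preserves periodicity and these functionals.*

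## 5 Deformation of conformal immersions in $\mathbb R^n$. Isothermic surfaces

Let $\Phi$ be a conformal immersion in $\mathbb R^n$, dressed as in Section 4. The velocity $Y=\delta_a\Phi$ of an admissible flow has grades $1,5,9,\dots$. Denote its vector part by $v_a$ and consider
$$\Phi_t=v_a. \tag{24}$$
For $n=4$, nothing is discarded, so (24) extends the SDSII flows of all orders. We show that the projection retains three properties for every $n$.

First, it preserves conformality. Varying $\Phi_y=N\Phi_x$ and $N^2=-1$ gives
$$Y_y-NY_x=(\delta_aN)\Phi_x,\qquad\langle\delta_aN\rangle=\langle N\delta_aN\rangle=0.$$
Multiply the first equation on the right by $\Phi_x$ and by $\Phi_y$, and take scalar parts. Since $\Phi_xN=-\Phi_y$ and $\Phi_yN=\Phi_x$, the results are
$$(v_{a,y},\Phi_x)+(v_{a,x},\Phi_y)=0,\qquad(v_{a,y},\Phi_y)=(v_{a,x},\Phi_x).$$
These are the linearised conformality conditions.

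Second, it is Möbius covariant. The Möbius transformations in (13) send $Y$ to $Y$, $gYg^*$ and $e\Phi^{-1}Y\Phi^{-1}e$, and the reflection sends it to $-e_nYe_n$. Conjugation by a non-zero vector preserves grades. So each of these maps commutes with taking the vector part.

Third, it preserves the Willmore functional of a semistable torus whenever $a$ commutes with $B$ and $\rho$. By (23), the variation of (22) along $Y$ is zero. With $Q=\Delta\Phi\,\Phi_x^{-1}$, this variation is
$$-\frac12\int\big\langle\Phi_x^{-1}Q\,\Delta Y-\Phi_x^{-1}Q^2\,Y_x\big\rangle\,dx\,dy .$$
Both $\Phi_x^{-1}Q$ and $\Phi_x^{-1}Q^2$ are vectors, so only $v_a$ contributes. The map $\Phi+tv_a$ is conformal up to $O(t^2)$, and hence (22) equals its Willmore functional up to $O(t^2)$. The first variation of the latter therefore vanishes.

In view of the uniqueness shown in Section 4.3, we obtain:

**(D)** *For every $n\ge3$, the flows (24) preserve conformality and are covariant under orientation-preserving Möbius transformations. For each odd $j$ and each $c\in\mathbb C$, the operator $c\partial^j$ defines a canonical vector field on the semistable conformal immersions $\mathbb C/\Lambda\to\mathbb R^n$. It is equivariant under the full Möbius group and preserves the Willmore functional.*

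Finally, consider the second flow (11) with $X\in\mathfrak k$. Write $\psi X\psi^{-1}=X_1+NX_2$, where $X_1$ and $X_2$ are real normal bivectors. Write the normal parts of $\Phi_{xx},\Phi_{xy},\Phi_{yy}$ as $\psi h_{jk}e_1\psi^*$. Equations (7), (9) and (10) give
$$h_{11}=\alpha_\perp+\alpha_\perp^\sharp,\qquad h_{12}=(\alpha_\perp-\alpha_\perp^\sharp)i,\qquad h_{11}+h_{22}=4(G_1)_\perp .$$
With braces denoting the anticommutator, it follows that
$$Z_\perp=\tfrac14[X,h_{11}-h_{22}]+\tfrac12\{X,h_{12}i\}.$$
Let $\sigma_1$ and $\sigma_2$ be the normal parts of $\frac14(\Phi_{xx}-\Phi_{yy})$ and $\frac12\Phi_{xy}$. Then
$$\psi Z_\perp e_1\psi^*=[X_1,\sigma_1]+[X_2,\sigma_2]+N\big(\{X_2,\sigma_1\}-\{X_1,\sigma_2\}\big). \tag{25}$$
The two commutators form the normal part of $v_a$. Its tangential part is determined by $\langle Z\rangle$ and $\langle iZ\rangle$.

The last term of (25) has grade five. For $n=5$, it is the timelike component of the velocity, and at any non-umbilic point it is non-zero for suitable $X$. This is why the unprojected flows of surfaces in $\mathbb R^5$ require $\mathbb R^{5,1}$.

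Now let $n\ge4$ be even. If $X_1=0$ and $X_2$ is non-degenerate, then $v_a=0$ forces $\sigma_2=0$. The conformal coordinates are then curvature coordinates, so the surface is isothermic.

Conversely, suppose that $\sigma_2=0$. By the Ricci equation, the normal bundle is flat. A frame $\psi_0$ with parallel normal vectors has $V_\parallel=0$ and $\alpha_\parallel\in\mathbb C$. Choose $X=i(e_3e_4+\dots+e_{n-1}e_n)$. Then $X_1=0$, the bivector $X_2$ is non-degenerate, and the normal part of $v_a$ vanishes. Also $Z_\parallel=[(G_1)_\parallel,X]$, so $\langle Z\rangle=\langle iZ\rangle=0$ and $v_a=0$. The characterisation of stationary points in [3] thus extends to all even dimensions:

**(E)** *A conformal immersion of a simply connected plane domain in $\mathbb R^{2m}$, $m\ge2$, is isothermic with curvature coordinates $x,y$ if and only if it is stationary under a second-order flow (24) with $X_1=0$ and $X_2$ non-degenerate.*

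## References

1. B. G. Konopelchenko, Induced surfaces and their integrable dynamics, *Stud. Appl. Math.* **96** (1996) 9–51.
2. B. G. Konopelchenko and G. Landolfi, Induced surfaces and their integrable dynamics II, arXiv:math/9810138.
3. B. G. Konopelchenko and W. K. Schief, Conformal geometry of the (discrete) Schwarzian Davey–Stewartson II hierarchy, arXiv preprint (December 2003).
4. C. Bohle, *Möbius invariant flows of tori in $S^4$*, thesis, TU Berlin (2003).
5. I. A. Taimanov, Surfaces in the four-space and the Davey–Stewartson equations, arXiv:math/0401412.
6. I. McIntosh, The quaternionic KP hierarchy and conformally immersed 2-tori in the 4-sphere, *Tohoku Math. J.* **63** (2011) 183–215.
7. B. G. Konopelchenko and G. Landolfi, Generalized Weierstrass representation for surfaces in multidimensional Riemann spaces, arXiv:math/9804144.
8. S. Matsutani, Weierstrass relation for a submanifold $S^k$ in $\mathbb E^n$ coming from submanifold Dirac operator, arXiv:math/0101020.
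9. P. Bayard, M.-A. Lawn and J. Roth, Spinorial representation of submanifolds in Riemannian space forms, arXiv:1602.02919.
10. F. Burstall, F. Pedit and U. Pinkall, Schwarzian derivatives and flows of surfaces, arXiv:math/0111169.
11. L. V. Bogdanov and B. G. Konopelchenko, Analytic-bilinear approach to integrable hierarchies II, arXiv:solv-int/9705009.
12. W. Oevel and C. Rogers, Gauge transformations and reciprocal links in 2+1 dimensions, *Rev. Math. Phys.* **5** (1993) 299–330.
13. E. Date, M. Jimbo, M. Kashiwara and T. Miwa, KP hierarchies of orthogonal and symplectic type, *J. Phys. Soc. Japan* **50** (1981) 3813–3818.
14. H. Aratyn and J. van de Leur, The CKP hierarchy and the WDVV prepotential, arXiv:nlin/0302004.
15. J. C. Baez, The octonions, *Bull. Amer. Math. Soc.* **39** (2002) 145–205.
16. J.-L. Koszul and B. Malgrange, Sur certaines structures fibrées complexes, *Arch. Math.* **9** (1958) 102–109.
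17. H. Grauert, Analytische Faserungen über holomorph-vollständigen Räumen, *Math. Ann.* **135** (1958) 263–273.
18. V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg–de Vries type, *J. Soviet Math.* **30** (1985) 1975–2036.
19. W. Oevel and W. Schief, Squared eigenfunctions of the (modified) KP hierarchy and scattering problems of Loewner type, *Rev. Math. Phys.* **6** (1994) 1301–1338.
20. I. M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, *Russian Math. Surveys* **44**:2 (1989) 145–225.
21. M. F. Atiyah, Vector bundles over an elliptic curve, *Proc. London Math. Soc.* (3) **7** (1957) 414–452.
22. P. G. Grinevich and M. U. Schmidt, Conformal invariant functionals of immersions of tori into $\mathbb R^3$, *J. Geom. Phys.* **26** (1998) 51–78.
23. P. G. Grinevich and I. A. Taimanov, Infinitesimal Darboux transformations of the spectral curves of tori in the four-space, arXiv:math/0611215.
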